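\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[A short existence proof for a thin film with surfactant]{Weak solutions to a capillary thin film model with insoluble surfactant: a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Escher, Hillairet, Lauren\c{c}ot, and Walker on the existence of nonnegative weak solutions to a fourth order thin film system with insoluble surfactant. The film flux and the surface velocity are projected onto finitely many Fourier modes, while the two conservation laws are solved exactly. One passage to the limit then suffices, and neither the mobility nor the surface tension is regularized. The assumptions on the surface tension are also slightly weakened.
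\end{abstract}

\maketitle

%--------------------------------------------------------------------
\section{Introduction}\label{sec:intro}
%--------------------------------------------------------------------

An insoluble surfactant sets a thin viscous film in motion by creating gradients of surface tension, and is in turn carried along by the flow. When capillarity is retained and gravity and van der Waals forces are discarded, lubrication theory \cite{GW06,JG92} describes this interaction by the system
\begin{align}
\partial_t h + \partial_x \left( \frac{1}{3}\, h^3\, \partial_x^3 h + \frac{1}{2}\, h^2\, \partial_x \sigma(\Gamma) \right) & = 0\,, \label{a1}\\
\partial_t \Gamma + \partial_x \left( \frac{1}{2}\, h^2\, \Gamma\, \partial_x^3 h + h\, \Gamma\, \partial_x \sigma(\Gamma) \right) & = D\, \partial_x^2 \Gamma \label{a2}
\end{align}
in $(0,\infty)\times(0,1)$, supplemented with
\begin{align}
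\partial_x h = \partial_x^3 h = \partial_x \Gamma & = 0 \quad\text{on } (0,\infty)\times\{0,1\}\,, \label{a3}\\
(h,\Gamma)(0) & = (h_0,\Gamma_0) \quad\text{in } (0,1)\,. \label{a4}
\end{align}
The unknowns are the film height $h\ge0$ and the surfactant concentration $\Gamma\ge0$. The diffusivity $D>0$ and the non-increasing surface tension $\sigma$ are given, a common choice being $\sigma(s)=1-s$.

Since \eqref{a1} degenerates at $h=0$, global solutions are sought in a weak sense, following the work of Bernis and Friedman \cite{BF90} on films without surfactant. Barrett, Garcke, and N\"urnberg \cite{BGN03} studied a variant of \eqref{a1}--\eqref{a4} by finite elements. Garcke and Wieland \cite{GW06} constructed weak solutions, with no information on the sign of $\Gamma$, for a class of surface tensions which decrease at least quadratically. Escher, Hillairet, Lauren\c{c}ot, and Walker \cite[Theorem~2]{EHLW12} then obtained solutions with both components nonnegative under the following assumptions:
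\begin{itemize}
\item[(H1)] $\sigma\in\mathcal{C}^1((0,\infty))\cap\mathcal{C}([0,\infty))$ and $\sigma(1)=0$.
\item[(H2)] For some $\sigma_0,\sigma_1>0$ and $\theta\in[0,1)$,
\[
-\sigma_0<\sigma'(s)<0 \quad\text{for } s>0\,, \qquad \sigma'(s)\le-\frac{\sigma_1}{1+s^\theta}\quad\text{for } s\ge1\,.
\]
\end{itemize}
Their proof takes three successive limits. A Galerkin method solves a non-degenerate system with truncated nonlinearities. Removing the regularization gives solutions for the surface tensions of \cite{GW06}. Finally, $\sigma$ is approximated by surface tensions in that class. The details of the first limit and the nonnegativity of $h$ are taken from \cite{GW06}. Later contributions include a related model with gravity and $\Gamma\le1$ \cite{CT13}, two-phase films \cite{Br16}, treated with the same regularization and truncation, and data near a flat film \cite{BG19}. We know of no shorter proof of the result of \cite{EHLW12}.

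Our purpose is to prove this result with a single approximation. In place of (H2) we only need
\begin{itemize}
\item[(H2$'$)] $-\sigma_0\le\sigma'\le0$ in $(0,\infty)$ for some $\sigma_0>0$, and $s\,\sigma'(s)\to-\infty$ as $s\to\infty$,
\end{itemize}
which follows from (H2) because $\theta<1$. The idea is to project the forces and the fluxes onto finitely many Fourier modes, and to leave $\Gamma$ unprojected. The concentration then solves a drift-diffusion equation with a smooth drift and is therefore positive. The projection is symmetric, so the energy identity survives. It also turns \eqref{a1} into an ordinary differential equation, for which the degeneracy is harmless.

Several ingredients are borrowed. The energy is that of \cite{BGN03,EHLW12,GW06}, and the fluxes are identified on $\{h>0\}$ as in \cite{BF90}. Coupling a finite-dimensional velocity to an exactly solved parabolic equation for a density is a device from compressible fluid dynamics \cite{FNP01}. The first estimate in Lemma~\ref{L2} is a variant of \cite[Lemma~9]{EHLW12}. The second uses a logarithmic multiplier which is standard for square integrable drifts, see \cite{BOP03} and compare \cite[Remark~10]{EHLW12}. Deducing the sign of a continuous solution from the vanishing of the mobility on $(-\infty,0]$ goes back, we believe, to Yin \cite{Yi92}. All these arguments are carried out in full below. The proof quotes only two general results, stated at the end of Section~\ref{sec:mr}.

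Section~\ref{sec:mr} contains the energy identity, the notion of weak solution, and the theorem. The approximate problem is solved in Section~\ref{sec:app}, and the limit is taken in Section~\ref{sec:lim}.

%--------------------------------------------------------------------
\section{Weak solutions and main result}\label{sec:mr}
%--------------------------------------------------------------------

From now on $\sigma$ satisfies (H1) and (H2$'$). We write $r_+:=\max\{r,0\}$ and denote the norm of $L_p(0,1)$ by $\|\cdot\|_p$. For $h\ge0$, the system \eqref{a1}--\eqref{a2} consists of the conservation laws
\begin{equation}\label{cons}
\partial_t h+\partial_x q=0\,,\qquad \partial_t\Gamma+\partial_x(\Gamma v)=D\,\partial_x^2\Gamma
\end{equation}
and the relation $(q,v)=M(h)\,\xi$ for the film flux $q$ and the surface velocity $v$, where
\[
\xi:=\big(\partial_x^3h,\partial_x\sigma(\Gamma)\big)\,,\qquad
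M(r):=\begin{pmatrix} r_+^3/3 & r_+^2/2\\[2pt] r_+^2/2 & r_+\end{pmatrix}\quad\text{for } r\in\mathbb{R}\,.
\]
For $r\in\mathbb{R}$ and $\eta\in\mathbb{R}^2$ we have
\begin{equation}\label{M}
\eta\cdot M(r)\eta\ge\frac{r_+^3}{21}\,\eta_1^2+\frac{r_+}{8}\,\eta_2^2\,,\qquad
|M(r)\eta|^2\le\big(\tr M(r)\big)\ \eta\cdot M(r)\eta\,.
\end{equation}
Indeed, the two sides of the first inequality differ by $r_+(4r_+\eta_1+7\eta_2)^2/56$. The eigenvalues of the symmetric matrix $M(r)$ thus lie in $[0,\tr M(r)]$, which gives the second.

Define $g\in\mathcal{C}^2((0,\infty))$ and the energy $\mathcal{E}$ by
\[
g(1)=g'(1)=0\,,\quad g''(s)=-\frac{\sigma'(s)}{s}\,,\qquad
\mathcal{E}(h,\Gamma):=\int_0^1\left(\frac{|\partial_xh|^2}{2}+g(\Gamma)\right)\dx\,.
\]
Since $0\le g''(s)\le\sigma_0/s$,
\begin{equation}\label{g}
0\le g(s)\le\sigma_0\,(s\ln s-s+1)\le\sigma_0\,(s-1)^2\quad\text{for } s>0\,.
\end{equation}

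We first record what follows from \eqref{cons} alone, whatever $q$ and $v$ may be. Suppose that \eqref{cons} holds on an open time interval $J$ with
\[
h\in\mathcal{C}^1(J;H^3)\,,\qquad 0<\Gamma\in\mathcal{C}^1(J;H^1)\cap\mathcal{C}(J;H^2)\,,\qquad q,v\in\mathcal{C}(J;H^2)\,,
\]
where $H^k=H^k(0,1)$, and that $q$, $v$, $\partial_xh$, and $\partial_x\Gamma$ vanish at $x=0,1$. Then $\int_0^1h\dx$ and $\int_0^1\Gamma\dx$ are constant. For $\Phi\in\mathcal{C}^2((0,\infty))$, multiplying the second equation by $\Phi'(\Gamma)$ gives
\begin{equation}\label{Phi}
\ddt\int_0^1\Phi(\Gamma)\dx+D\int_0^1\Phi''(\Gamma)\,|\partial_x\Gamma|^2\dx=\int_0^1v\,\Gamma\,\Phi''(\Gamma)\,\partial_x\Gamma\dx\,.
\end{equation}
We take $\Phi=g$, so that $\Gamma g''(\Gamma)\partial_x\Gamma=-\partial_x\sigma(\Gamma)$, and add the first equation tested with $-\partial_x^2h$. The result is
\begin{equation}\label{en}
\ddt\,\mathcal{E}(h,\Gamma)+D\int_0^1g''(\Gamma)\,|\partial_x\Gamma|^2\dx=-\int_0^1\big(q\,\partial_x^3h+v\,\partial_x\sigma(\Gamma)\big)\dx\,.
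\end{equation}
If $(q,v)=M(h)\xi$, then \eqref{M} and \eqref{en} control $h^{3/2}\partial_x^3h$ and $h^{1/2}\partial_x\sigma(\Gamma)$ in $L_2$. This motivates the following notion, which is that of \cite[Definition~1]{EHLW12}. Given $T>0$, we put $Q:=(0,T)\times(0,1)$ and
\[
\mathcal{P}_h(\delta):=\{(t,x)\in Q\,:\,h(t,x)>\delta\}\,,\qquad\mathcal{P}_h:=\mathcal{P}_h(0)\,.
\]

\begin{definition}\label{def:ws}
A \emph{weak solution} to \eqref{a1}--\eqref{a4} in $(0,T)$ is a pair of nonnegative functions $(h,\Gamma)$ such that
\begin{gather}
h\in L_\infty(0,T;H^1(0,1))\cap\mathcal{C}(\overline{Q})\,,\qquad \Gamma\in L_\infty(0,T;L_1(0,1))\cap L_2(Q)\,,\label{r1}\\
\sigma(\Gamma)\in L_1(0,T;W_1^1(0,1))\,,\qquad \partial_x^3h\in L_2(\mathcal{P}_h(\delta))\ \text{ for all }\delta>0\,,\label{r2}\\
h^{3/2}\,\partial_x^3h\in L_2(\mathcal{P}_h)\,,\qquad h^{1/2}\,\partial_x\sigma(\Gamma)\in L_2(Q)\,,\label{r3}
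\end{gather}
and such that, with
\begin{equation}\label{qv}
q=\frac{h^3}{3}\,\mathbf{1}_{\mathcal{P}_h}\,\partial_x^3h+\frac{h^2}{2}\,\partial_x\sigma(\Gamma)\,,\qquad
v=\frac{h^2}{2}\,\mathbf{1}_{\mathcal{P}_h}\,\partial_x^3h+h\,\partial_x\sigma(\Gamma)\,,
\end{equation}
the identities
\begin{align}
\int_Q\big(h\,\partial_t\zeta+q\,\partial_x\zeta\big)\dx\dt&=-\int_0^1h_0\,\zeta(0,\cdot)\dx\,,\label{w1}\\
\int_Q\big(\Gamma\,\partial_t\zeta+\Gamma\,v\,\partial_x\zeta+D\,\Gamma\,\partial_x^2\zeta\big)\dx\dt&=-\int_0^1\Gamma_0\,\zeta(0,\cdot)\dx\label{w2}
\end{align}
hold for every $\zeta\in\mathcal{C}^\infty(\overline{Q})$ with $\zeta=0$ at $t=T$ and $\partial_x\zeta=0$ at $x=0,1$.
\end{definition}

\begin{theorem}\label{T1}
Assume \emph{(H1)} and \emph{(H2$'$)}, as is the case under \emph{(H1)--(H2)}. Let $T>0$, and let $h_0\in H^1(0,1)$ and $\Gamma_0\in L_2(0,1)$ be nonnegative. Then \eqref{a1}--\eqref{a4} has a weak solution $(h,\Gamma)$ in $(0,T)$, which in addition satisfies $\sigma(\Gamma)\in L_{4/3}(0,T;W_{4/3}^1(0,1))$.
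\end{theorem}

The two results we quote are the local solvability of semilinear parabolic equations and the Aubin--Lions--Simon lemma.

\begin{itemize}
\item[(F1)] \cite[Theorems~3.3.3, 3.3.4, and~3.5.2]{He81}. Let $A\ge1$ be a self-adjoint operator in a Hilbert space $X$, let $X^{1/2}:=\dom(A^{1/2})$, and let $f:X^{1/2}\to X$ be Lipschitz continuous on bounded sets. For $u_0\in X^{1/2}$, the problem $u'+Au=f(u)$, $u(0)=u_0$, has a solution
\[
u\in\mathcal{C}([0,T_*);X^{1/2})\cap\mathcal{C}^1((0,T_*);X^{1/2})\cap\mathcal{C}((0,T_*);\dom(A))
\]
with $T_*\in(0,\infty]$, which is unbounded in $X^{1/2}$ if $T_*<\infty$.
\item[(F2)] \cite[Corollary~4]{Si87}. Let $X\hookrightarrow B\hookrightarrow Y$ be Banach spaces, the first embedding being compact. If $(u_n)$ is bounded in $L_1(0,T;X)$ and $(\partial_tu_n)$ in $L_1(0,T;Y)$, then $(u_n)$ is relatively compact in $L_1(0,T;B)$. If $(u_n)$ is bounded in $L_\infty(0,T;X)$ and $(\partial_tu_n)$ in $L_2(0,T;Y)$, then $(u_n)$ is relatively compact in $\mathcal{C}([0,T];B)$.
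\end{itemize}

%--------------------------------------------------------------------
\section{Existence of approximate solutions with positive concentration}\label{sec:app}
%--------------------------------------------------------------------

\subsection{Construction of the approximate problem}

For $n\ge1$, let $P_n$ and $S_n$ be the orthogonal projections of $L_2(0,1)$ onto
\[
V_n:=\spn\{\cos(k\pi x):0\le k\le n\}\quad\text{and}\quad W_n:=\spn\{\sin(k\pi x):1\le k\le n\}\,,
\]
respectively. Both converge strongly to the identity in $L_2(0,1)$, and hence in $L_2(Q)$. We have $\partial_xV_n=W_n$ and $\partial_xW_n\subset V_n$. Since the sines vanish at $x=0,1$, an integration by parts shows that
\begin{equation}\label{com}
\partial_xP_nw=S_n\partial_xw\quad\text{for all } w\in H^1(0,1)\,.
\end{equation}
We set $\sigma(s):=\sigma(0)$ for $s<0$, so that $\sigma$ is Lipschitz continuous on $\mathbb{R}$. We also choose $\Gamma_{0,n}\in H^1(0,1)$ with $\Gamma_{0,n}\ge1/n$ and $\Gamma_{0,n}\to\Gamma_0$ in $L_2(0,1)$.

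We look for $h_n(t)\in V_n$ and $\Gamma_n(t)\in H_N^2:=\{w\in H^2(0,1):\partial_xw(0)=\partial_xw(1)=0\}$ solving
\begin{gather}
\partial_th_n+\partial_xq_n=0\,,\qquad\partial_t\Gamma_n+\partial_x(\Gamma_nv_n)=D\,\partial_x^2\Gamma_n\,,\label{b1}\\
(q_n,v_n):=S_n\big(M(h_n)\,\xi_n\big)\,,\qquad\xi_n:=\big(\partial_x^3h_n,\partial_xP_n\sigma(\Gamma_n)\big)\,,\label{b2}\\
(h_n,\Gamma_n)(0)=(P_nh_0,\Gamma_{0,n})\,,\label{b3}
\end{gather}
where $S_n$ acts on each component. Note that $(q_n,v_n)$ and $\xi_n$ both take values in $W_n\times W_n$. No sign is imposed on $h_n$.

\subsection{Existence for \eqref{b1}--\eqref{b3}}

\begin{lemma}\label{L1}
For each $n\ge1$, problem \eqref{b1}--\eqref{b3} has a solution
\[
(h_n,\Gamma_n)\in\mathcal{C}([0,\infty);V_n\times H^1)\cap\mathcal{C}^1((0,\infty);V_n\times H^1)\cap\mathcal{C}((0,\infty);V_n\times H_N^2)
\]
with $\Gamma_n>0$. The integrals of $h_n$ and $\Gamma_n$ over $(0,1)$ are constant, $(\Gamma_n,v_n)$ satisfies \eqref{Phi}, and
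\begin{equation}\label{b4}
\ddt\,\mathcal{E}(h_n,\Gamma_n)+\int_0^1\Big(\xi_n\cdot M(h_n)\xi_n+D\,g''(\Gamma_n)\,|\partial_x\Gamma_n|^2\Big)\dx=0\,,\qquad t>0\,.
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$ from $h$, $\Gamma$, $q$, $v$, and $\xi$.

\emph{Local existence.} The function $\sigma$ is Lipschitz continuous, $M$ is locally Lipschitz continuous, and $V_n$ and $W_n$ are finite-dimensional spaces of smooth functions. Hence \eqref{b2} defines a map $(h,\Gamma)\mapsto(q,v)$ from $V_n\times H^1$ to $W_n\times W_n$ which is Lipschitz continuous on bounded sets. We may therefore apply (F1) with $X=V_n\times L_2(0,1)$, $\dom(A)=V_n\times H_N^2$, $X^{1/2}=V_n\times H^1$, and
\[
A(h,\Gamma):=\big(h,\Gamma-D\,\partial_x^2\Gamma\big)\,,\qquad f(h,\Gamma):=\big(h-\partial_xq,\Gamma-\partial_x(\Gamma v)\big)\,.
\]
This gives a solution with the stated regularity on an interval $[0,T_*)$.

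\emph{Positivity.} The function $a(t):=\|\partial_xv(t)\|_\infty$ is continuous on $[0,T_*)$. Put
\[
\mu(t):=\frac1n\exp\left(-\int_0^ta(s)\,\mathrm{d}s\right)\,,\qquad z:=\mu-\Gamma\,.
\]
Then $z(0)\le0$ and $\partial_tz+\partial_x(zv)-D\,\partial_x^2z=\mu\,(\partial_xv-a)\le0$. Multiplying by $2z_+$, we find
\[
\ddt\|z_+\|_2^2\le2\int_0^1v\,z_+\,\partial_xz_+\dx=-\int_0^1z_+^2\,\partial_xv\dx\le a\,\|z_+\|_2^2\,.
\]
By Gronwall's lemma $z_+=0$, that is, $\Gamma\ge\mu>0$.

\emph{Energy.} The computations of Section~\ref{sec:mr} now apply on $J=(0,T_*)$ and give the conservation of both integrals, \eqref{Phi}, and \eqref{en}. Using first $v\in W_n$ and \eqref{com}, and then $\xi\in W_n\times W_n$, we obtain
\[
\int_0^1\big(q\,\partial_x^3h+v\,\partial_x\sigma(\Gamma)\big)\dx=\int_0^1(q,v)\cdot\xi\dx=\int_0^1\xi\cdot M(h)\xi\dx\,.
\]
Thus \eqref{en} becomes \eqref{b4}.

\emph{Global existence.} By \eqref{M}, \eqref{g}, and \eqref{b4}, $\|\partial_xh\|_2$ is bounded on $[0,T_*)$. As the mean of $h$ is constant, $h$ is bounded in $V_n$. So is $P_n\sigma(\Gamma)$, because $\|\sigma(\Gamma)\|_1\le\sigma_0(1+\|\Gamma_{0,n}\|_1)$. Hence $v$ is bounded in $W_n$, and $\|\partial_x(\Gamma v)\|_2\le C_n\|\Gamma\|_{H^1}$ with $C_n$ independent of $t$. Testing the equation for $\Gamma$ with $\Gamma-\partial_x^2\Gamma$ yields
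\[
\frac12\,\ddt\|\Gamma\|_{H^1}^2+D\,\|\partial_x^2\Gamma\|_2^2\le C_n\,\|\Gamma\|_{H^1}\big(\|\Gamma\|_2+\|\partial_x^2\Gamma\|_2\big)\,.
\]
By Young's inequality and Gronwall's lemma, $\|\Gamma\|_{H^1}$ grows at most exponentially. Therefore $T_*=\infty$ by (F1).
\end{proof}

%--------------------------------------------------------------------
\section{Existence of nonnegative weak solutions}\label{sec:lim}
%--------------------------------------------------------------------

We now prove Theorem~\ref{T1} by letting $n\to\infty$. The letter $C$ denotes constants which do not depend on $n$.

\subsection{Compactness}

By \eqref{g} and \eqref{com},
\[
\mathcal{E}(P_nh_0,\Gamma_{0,n})\le\frac12\,\|\partial_xh_0\|_2^2+\sigma_0\,\|\Gamma_{0,n}-1\|_2^2\le C\,.
\]
Lemma~\ref{L1} and Poincar\'e's inequality then give, for $t\in[0,T]$,
\begin{gather}
\|h_n(t)\|_{H^1}\le C\,,\qquad\|\Gamma_n(t)\|_1=m_n:=\|\Gamma_{0,n}\|_1\le C\,,\label{c1}\\
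\int_Q\xi_n\cdot M(h_n)\xi_n\dx\dt+\int_Qd_n^2\dx\dt\le C\,,\qquad d_n:=\sqrt{g''(\Gamma_n)}\,|\partial_x\Gamma_n|\,.\label{c2}
\end{gather}
In particular, $(h_n)$ is bounded in $L_\infty(Q)$. Since $S_n$ is an orthogonal projection, \eqref{M} and \eqref{c2} imply
\begin{equation}\label{c3}
\|(q_n,v_n)\|_{L_2(Q)}\le\|M(h_n)\xi_n\|_{L_2(Q)}\le C\,.
\end{equation}
To pass to the limit in the product $\Gamma_nv_n$ we thus need strong convergence of $(\Gamma_n)$ in $L_2(Q)$. It will follow from the next lemma.

\begin{lemma}\label{L2}
The sequence $(\Gamma_n^2)$ is bounded and uniformly integrable in $L_1(Q)$, and $(\partial_x\Gamma_n)$ is bounded in $L_1(Q)$.
\end{lemma}

\begin{proof}
Let $\psi(s):=\int_0^s\sqrt{-\sigma'(r)}\,\mathrm{d}r$, so that $|\partial_x\psi(\Gamma_n)|=\sqrt{\Gamma_n}\,d_n$. The continuous function $\Gamma_n(t)$ attains its mean value $m_n$. Hence, by the Cauchy--Schwarz inequality,
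\[
\|\psi(\Gamma_n(t))\|_\infty\le\psi(m_n)+\|\partial_x\psi(\Gamma_n(t))\|_1\le\psi(m_n)+\sqrt{m_n}\,\|d_n(t)\|_2\,.
\]
Together with \eqref{c1} and \eqref{c2}, this gives
\[
\int_Q\Gamma_n\,\psi(\Gamma_n)^2\dx\dt\le m_n\int_0^T\|\psi(\Gamma_n(t))\|_\infty^2\dt\le C\,.
\]
By (H2$'$) and l'H\^opital's rule, $\psi(s)/\sqrt{s}\to\infty$ as $s\to\infty$. Consequently
\[
\sup_n\int_{\{\Gamma_n>K\}}\Gamma_n^2\dx\dt\le C\,\sup_{s>K}\frac{s}{\psi(s)^2}\longrightarrow0\quad\text{as } K\to\infty\,,
\]
which proves the first assertion.

Next we integrate \eqref{Phi} over $(0,T)$ with $\Phi(s):=s-\ln(1+s)$. Since $0\le\Phi(s)\le s$ and $\Phi''(s)=(1+s)^{-2}$, the function $\ell_n:=\partial_x\Gamma_n/(1+\Gamma_n)$ satisfies
\[
D\,\|\ell_n\|_{L_2(Q)}^2\le m_n+\|v_n\|_{L_2(Q)}\,\|\ell_n\|_{L_2(Q)}\,.
\]
By \eqref{c3}, $(\ell_n)$ is bounded in $L_2(Q)$. Thus $\partial_x\Gamma_n=(1+\Gamma_n)\,\ell_n$ is bounded in $L_1(Q)$.
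\end{proof}

The fluxes $q_n$ and $\Gamma_nv_n-D\,\partial_x\Gamma_n$ in \eqref{b1} vanish at $x=0,1$. By \eqref{c3} and Lemma~\ref{L2}, they are bounded in $L_2(Q)$ and $L_1(Q)$, respectively. Therefore:
\begin{itemize}
\item $(h_n)$ is bounded in $L_\infty(0,T;H^1)$ and $(\partial_th_n)$ in $L_2(0,T;(H^1)^*)$;
\item $(\Gamma_n)$ is bounded in $L_1(0,T;W_1^1(0,1))$ and $(\partial_t\Gamma_n)$ in $L_1(0,T;(H^2)^*)$.
\end{itemize}
The embeddings $H^1\hookrightarrow\mathcal{C}([0,1])$ and $W_1^1(0,1)\hookrightarrow L_2(0,1)$ are compact. By (F2) we may pass to a subsequence along which $(h_n)$ converges uniformly and $(\Gamma_n)$ converges in $L_1(Q)$ and almost everywhere. Lemma~\ref{L2} and Vitali's theorem improve the latter convergence, so that
\begin{equation}\label{c4}
h_n\to h\ \text{ in }\mathcal{C}(\overline{Q})\,,\qquad\Gamma_n\to\Gamma\ \text{ in } L_2(Q)\,.
\end{equation}
The limits satisfy $h(0)=h_0$ and $\Gamma\ge0$, and \eqref{r1} follows from \eqref{c1}. By \eqref{c3} we may also assume that $M(h_n)\xi_n$ converges weakly in $L_2(Q)^2$ to some pair $(q,v)$. As $S_n$ is self-adjoint and converges strongly to the identity, it does not affect this limit:
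\begin{equation}\label{c5}
M(h_n)\xi_n\rightharpoonup(q,v)\quad\text{and}\quad(q_n,v_n)\rightharpoonup(q,v)\quad\text{in } L_2(Q)^2\,.
\end{equation}

\subsection{Identification of the limit}

By \eqref{b1}, the functions $(h_n,\Gamma_n,q_n,v_n)$ satisfy \eqref{w1}--\eqref{w2} with the initial data \eqref{b3}. Owing to \eqref{c4} and \eqref{c5}, the limit $(h,\Gamma,q,v)$ satisfies \eqref{w1}--\eqref{w2} with the initial data $(h_0,\Gamma_0)$. It remains to prove \eqref{r2}--\eqref{qv} and $h\ge0$.

\medskip
\emph{The surface tension.} Since $\sigma$ is Lipschitz continuous, $\sigma(\Gamma_n)\to\sigma(\Gamma)$ in $L_2(Q)$. Moreover, $|\partial_x\sigma(\Gamma_n)|\le\sqrt{\sigma_0\Gamma_n}\,d_n$, where the first factor is bounded in $L_4(Q)$ and the second in $L_2(Q)$. Hence $(\partial_x\sigma(\Gamma_n))$ is bounded in $L_{4/3}(Q)$, and
\[
\sigma(\Gamma)\in L_{4/3}(0,T;W_{4/3}^1(0,1))\,.
\]
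We also have $P_n\sigma(\Gamma_n)\to\sigma(\Gamma)$ in $L_2(Q)$, whence
\begin{equation}\label{c6}
\xi_n\to\xi:=\big(\partial_x^3h,\partial_x\sigma(\Gamma)\big)\quad\text{in }\mathcal{D}'(Q)^2\,.
\end{equation}

\medskip
\emph{The fluxes where $h>0$.} Let $\delta>0$. For large $n$ we have $h_n\ge\delta/2$ on the open set $\mathcal{P}_h(\delta)$, so $(\xi_n)$ is bounded in $L_2(\mathcal{P}_h(\delta))^2$ by \eqref{M} and \eqref{c2}. By \eqref{c6}, $\xi$ belongs to this space and is the weak limit of $(\xi_n)$ in it. This completes the proof of \eqref{r2}. Since $h_n\to h$ uniformly, \eqref{c5} gives $(q,v)=M(h)\xi$ a.e.\ in $\mathcal{P}_h(\delta)$. Likewise, the weak lower semicontinuity of the norm, \eqref{M}, and \eqref{c2} bound $h^{3/2}\partial_x^3h$ and $h^{1/2}\partial_x\sigma(\Gamma)$ in $L_2(\mathcal{P}_h(\delta))$ independently of $\delta$. Letting $\delta\to0$, we obtain
\begin{equation}\label{c7}
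(q,v)=M(h)\xi\ \text{ a.e.\ in }\mathcal{P}_h\,,\qquad\int_{\mathcal{P}_h}\big(h^3\,|\partial_x^3h|^2+h\,|\partial_x\sigma(\Gamma)|^2\big)\dx\dt\le C\,.
\end{equation}

\medskip
\emph{The fluxes where $h\le0$.} On $Q\setminus\mathcal{P}_h$ we have $\tr M(h_n)\to0$ uniformly. By \eqref{M} and \eqref{c2}, $M(h_n)\xi_n\to0$ in $L_2(Q\setminus\mathcal{P}_h)^2$, and so
\begin{equation}\label{c8}
(q,v)=0\quad\text{a.e.\ in } Q\setminus\mathcal{P}_h\,.
\end{equation}

\medskip
\emph{Nonnegativity of $h$.} By \eqref{w1} and \eqref{c8}, $\partial_th=0$ in the sense of distributions on the open set $N:=\{(t,x)\in Q:h(t,x)<0\}$. Being continuous, $h$ is independent of $t$ on every open rectangle contained in $N$. Suppose that $(t_1,x_1)\in N$. Since $h_0\ge0$, there is a largest $t_0\in[0,t_1)$ with $h(t_0,x_1)\ge0$. The segment $(t_0,t_1]\times\{x_1\}$ lies in $N$, so $h$ is constant on it. By continuity $h(t_0,x_1)=h(t_1,x_1)<0$, a contradiction. Thus $h\ge0$.

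\medskip
In particular, $h=0$ in $Q\setminus\mathcal{P}_h$, so \eqref{c7} and \eqref{c8} give \eqref{r3} and \eqref{qv}. Theorem~\ref{T1} is proved. \qed

\begin{remark}
No lower bound on $-\sigma'$ was needed on bounded intervals, because the bound on $\partial_x\Gamma_n$ comes from the logarithmic multiplier. This matters already under \emph{(H2)}, which allows $\sigma'(s)\to0$ as $s\to0$; the proof of \cite[Proposition~8]{EHLW12}, in the arXiv version, uses $\sigma'(s)\le-\sigma_1/(1+s^\theta)$ for $s<1$ as well.

The condition $s\,\sigma'(s)\to-\infty$ enters only through the first assertion of Lemma~\ref{L2}. It admits, for example, $\sigma'(s)=-\ln(2+s)/(1+s)$, which \emph{(H2)} excludes. It does not cover $\sigma'(s)=-1/(1+s)$, which belongs to the borderline case $\theta=1$ discussed in \cite[Remark~10]{EHLW12}.
\end{remark}

\end{document}
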